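\documentclass[11pt,oneside,openany]{amsbook}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumerate}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{chapter}
\renewcommand{\thesection}{\thechapter.\arabic{section}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\vt}{\vartheta}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lim}{Lim}
\allowdisplaybreaks

\title{Frequency and Diffusion Limits of the Principal Floquet Exponent for Arbitrary Bounded Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle
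\tableofcontents

\chapter*{Abstract}
We study the principal Floquet exponents of $\omega\partial_t-d\dv(A\nabla\cdot)+c(x,t)$ under Neumann conditions. Li, Lou and Wang computed their limits in several regimes of $(\omega,d)$, under smoothness and averaging hypotheses on $c$, and left open the critical regime $\omega\sim\sqrt d$. We treat all regimes for every bounded measurable $c$. As functions of $(d,\omega/\sqrt d)$, the exponents extend continuously to the square $[0,\infty]^2$ minus one corner, and we identify their boundary values. They extend to that corner too if $c$ is uniformly continuous in $x$, but not in general. For H\"older potentials we find the optimal small-diffusion error, with its best constant, uniformly in $\omega$. We also give a necessary and sufficient condition for the classical averaging formulas. Finally, we prove the conjectured Hamilton--Jacobi limit. The bundle itself converges for generic potentials, but can diverge for a smooth time-periodic one.

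\medskip
\noindent\textbf{Keywords}: Principal Floquet bundle; Asymptotic behavior; Time averaging; Hamilton--Jacobi equation.

\noindent\textbf{MSC (2020)}: Primary: 35K10; 35P15; 35B25; 35F21.

\mainmatter

\chapter{Introduction}
Whether a population can invade a habitat is usually decided by the growth rate of a linear parabolic equation. In a stationary or time-periodic environment this rate is a principal eigenvalue \cite{Hess}. Without periodicity, its role passes to the long-time averages of the principal Floquet bundle \cite{HP,Huska,LamLou,BNR}.

Let $\Omega\subset\R^N$ be a bounded smooth domain with outer normal $\mathbf n$. Let $A\in C^{2}(\Ob)$ be a symmetric, uniformly elliptic matrix, and let $c$ be a Borel function on $\Ob\times\R$ with $|c|\le M$. For a frequency $\omega>0$ and a diffusion rate $d>0$, the problem
\begin{equation}\label{eq:u}
\omega\partial_tu-d\dv(A\nabla u)+cu=0\ \text{ in }\Omega\times\R,\qquad \mathbf n\cdot A\nabla u=0\ \text{ on }\partial\Omega\times\R
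\end{equation}
has a positive solution, unique up to a factor \cite{Huska}. So does its adjoint. Normalizing them gives the \textbf{normalized principal Floquet bundle} $(H,\varphi,\psi)$. Here $\varphi,\psi>0$ satisfy the boundary condition and
\begin{equation}\label{eq:bundle}
\left\{\begin{aligned}
&\omega\partial_t\varphi-d\dv(A\nabla\varphi)+c\varphi=H(t)\varphi,&&\textstyle\int_\Omega\varphi\,dx=1,\\
&-\omega\partial_t\psi-d\dv(A\nabla\psi)+c\psi=H(t)\psi,&&\textstyle\int_\Omega\varphi\psi\,dx=1.
\end{aligned}\right.
\end{equation}
The lower and upper \textbf{principal Floquet exponents} $\underline\lambda_H$, $\overline\lambda_H$ are the lower and upper limits of $\fint_0^TH$ as $T\to\infty$. For $q\in L^\infty(\Omega)$, let $\mu(d,q)$ be the principal Neumann eigenvalue of $-d\dv(A\nabla\cdot)+q$. For continuous $q$ put $\mu(0,q)=\min q$.

For regular time-periodic $c$ the dependence on $(\omega,d)$ is well understood. The limit $d\to0$ is in \cite{HMP}, and the limits $\omega\to0,\infty$ are in \cite{LLPZ}. Liu and Lou \cite{LiuLou} discovered a transition at $\omega\sim\sqrt d$, governed by a Hamilton--Jacobi equation; Liu \cite{Liu} extended this to systems. For general time dependence, Mierczy\'nski and Shen \cite{MS} compared the exponents with the eigenvalues of time-averaged problems.

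The closest work to ours is that of Li, Lou and Wang \cite{LLW}. Write $\hat c_T=\fint_0^Tc(\cdot,s)\,ds$, and let $\mathscr C$ be the set of uniform limit points of $\hat c_T$ as $T\to\infty$. Their hypothesis (H2) asks that $c\in C^{2,1}$ and that the function $\mathcal M=t\hat c_T-\int_0^tc\,ds$ satisfy $|\nabla\mathcal M|+|\dv(A\nabla\mathcal M)|\le C$ for $0\le t\le T$ and all large $T$. Under (H2), for $c$ uniformly H\"older in $x$, they prove
\begin{equation}\label{eq:old}
\lim_{d\to0}\underline\lambda_H=\inf_{\hat c\in\mathscr C}\min_{\Ob}\hat c,\qquad
\lim_{\omega\to\infty}\underline\lambda_H=\inf_{\hat c\in\mathscr C}\mu(d,\hat c),
\end{equation}
and the same with $\sup$ for $\overline\lambda_H$. They extend this to decaying perturbations and to almost periodic potentials. They also treat $\omega\to0$, $d\to\infty$ and several double limits, under various regularity hypotheses. For $d\to0$ with $\omega/\sqrt d\to\vt\in(0,\infty)$ they conjecture a limit governed by
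\begin{equation}\label{eq:HJ}
\vt\partial_tU+\nabla U\cdot A\nabla U=c(x,t)-H^*(t),\qquad \mathbf n\cdot A\nabla U=0\ \text{ on }\partial\Omega\times\R .
\end{equation}
In \cite[Section 7.3]{LLW} they ask when \eqref{eq:HJ} has a unique solution, and whether $H(t)\to H^*(t)$.

\medskip\noindent\textbf{Question.} \emph{Do the exponents have limits in all regimes when nothing is assumed on $c$ beyond boundedness? What are these limits, and when do they reduce to \eqref{eq:old}? Does the bundle converge in the critical regime?}

\section{Main Results}
Throughout, $\vt=\omega/\sqrt d$. The symbol $\Lim$ denotes one fixed operation: the lower or the upper limit as $T\to\infty$, possibly taken along a fixed sequence $T_n\to\infty$. We put
\[
\langle f\rangle=\Lim\fint_0^Tf(t)\,dt,\qquad \lambda(d,\vt)=\big\langle H(\cdot\,;\omega,d)\big\rangle\quad\text{with }\omega=\vt\sqrt d .
\]
Thus every statement about $\lambda$ applies to both $\underline\lambda_H$ and $\overline\lambda_H$.

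\subsection{Asymptotic behavior: All limits}
Two quantities describe the limits. The first uses averages over a sliding window of length $L$:
\[
c_L(x,t)=\fint_t^{t+L}c(x,s)\,ds,\qquad m(d,L)=\big\langle\mu(d,c_L(\cdot,t))\big\rangle .
\]
The second is a least mean action. With $|v|_*^2=v\cdot A^{-1}v$, and for curves $\gamma$ in $\Ob$ of class $H^1$, set
\[
\cS_{\vt,c}(\gamma;a,b)=\int_a^b\Big(\frac{\vt^2}4|\dot\gamma|_*^2+c(\gamma(t),t)\Big)dt,\qquad
E(\vt;c)=\Lim\frac1T\inf_\gamma\cS_{\vt,c}(\gamma;0,T).
\]
For rough potentials we use the mollification $c^r$ of $c$ in $x$ at scale $r$, defined in \eqref{eq:moll}. Some statements assume that
\begin{equation}\label{U}\tag{U}
|c(x,t)-c(y,t)|\le\sigma(|x-y|)\quad\text{for a nondecreasing $\sigma$ with }\sigma(0+)=0 .
\end{equation}
Every potential in the class $\mathcal C$ of \cite{LLW} satisfies \eqref{U}.

\begin{theorem}\label{thm:main}
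Let $c$ be bounded and measurable. Then $\lambda$ extends continuously to the square $[0,\infty]^2$ minus the corner $(d,\vt)=(0,\infty)$, and the following assertions hold.
\begin{enumerate}[{\rm (i)}]
\item For $0<\vt<\infty$, $\ \lambda(0,\vt)=\lim_{r\to0}E(\vt;c^r)$. Moreover, $\lambda(0,0)=\inf\lambda$.
\item For $0<d<\infty$, $\ \lambda(d,0)=\lim_{L\to0}m(d,L)$ and $\lambda(d,\infty)=\lim_{L\to\infty}m(d,L)$.
\item For $0\le\vt\le\infty$, $\ \lambda(\infty,\vt)=\langle\fint_\Omega c\,dx\rangle$.
\item If \eqref{U} holds, then $\lambda$ extends continuously to the whole square. In this case {\rm (ii)} holds also for $d=0$, and $\lambda(0,\vt)=E(\vt;c)$ for $0<\vt<\infty$.
\item There is a bounded time-periodic $c$ whose exponent has no limit as $d\to0$, for each small fixed $\omega>0$. Hence the corner cannot be included in general.
\end{enumerate}
\end{theorem}

The existence of the limits in $r$ and $L$ is part of the assertion. Each regime in \cite[Theorems 1.5, 1.6, 1.9 and 1.10]{LLW} corresponds to approaching the boundary of the square. The limit $d\to0$ with $\omega$ fixed, for example, approaches the corner. So under \eqref{U} alone,
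\[
\lim_{d\to0}\underline\lambda_H=\lim_{L\to\infty}\liminf_{T\to\infty}\fint_0^T\Big(\min_{x\in\Ob}\fint_t^{t+L}c(x,s)\,ds\Big)dt .
\]
If $c$ is uniformly continuous in $t$, then $c_L\to c$ uniformly as $L\to0$, so $\lambda(d,0)=\langle\mu(d,c(\cdot,t))\rangle$.

\subsection{Asymptotic behavior: The critical regime}
Let $\dist$ be the length distance in $\Ob$ for the norm $|\cdot|_*$. It is equivalent to the Euclidean distance. Let $e_{N,\delta}$ be the lowest eigenvalue of $-\Delta+|z|^\delta$ on $\R^N$.

\begin{theorem}\label{thm:rate}
Let $0<\delta<1$ and $K>0$, and suppose that $|c(x,t)-c(y,t)|\le K\dist(x,y)^\delta$. Then, as $d\to0$,
\[
0\le\lambda(d,\vt)-E(\vt;c)\le\big(e_{N,\delta}+o(1)\big)K^{\frac2{2+\delta}}d^{\frac\delta{2+\delta}} ,
\]
where $o(1)$ depends only on $d,\Omega,A,\delta,K,M$. In particular, the estimate is uniform in $\omega>0$. For every $\Omega$, $A$, $\delta$ and $K$, some $c$ gives equality in the upper bound.
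\end{theorem}

No regularity in time is assumed. For periodic problems the inequality $\lambda\ge E$ is known \cite{Liu}. Vanishing viscosity rates on a finite time interval, for more regular data, are in \cite{CD,Goffi}.

We turn to \eqref{eq:HJ}. Let $c$ be bounded and uniformly continuous, fix $0<\vt<\infty$, and put
\[
h(y,s;x,t)=\vt^{-1}\min\{\cS_{\vt,c}(\gamma;s,t):\gamma(s)=y,\ \gamma(t)=x\}.
\]
An \textbf{entire solution} is a continuous function $W$ on $\Ob\times\R$ such that
\begin{equation}\label{eq:LO}
W(x,t)=\min_{y\in\Ob}\big[W(y,s)+h(y,s;x,t)\big]\qquad\text{for all }s<t .
\end{equation}
For Lipschitz $c$, these are exactly the Lipschitz viscosity solutions of $\vt W_t+\nabla W\cdot A\nabla W=c$ with the Neumann condition; see Remark \ref{rem:visc}. Define
\[
w(t)=\min_{\Ob}W(\cdot,t),\qquad U=W-w,\qquad H^*(t)=\min\{c(x,t):U(x,t)=0\}.
\]
We will see that $w$ is Lipschitz and $H^*=\vt w'$ almost everywhere. Thus $(U,H^*)$ solves \eqref{eq:HJ}, and we call it a \textbf{normalized solution}. Some normalization is needed, because a function of $t$ can be moved between $U$ and $H^*$.

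\begin{theorem}\label{thm:HJ}
Let $c$ be bounded and uniformly continuous, and let $0<\vt<\infty$.
\begin{enumerate}[{\rm (i)}]
\item Every sequence $(d_n,\vt_n)\to(0,\vt)$ has a subsequence along which $-\sqrt d\ln\varphi\to U$ locally uniformly, and $H(t)\to H^*(t)$ for all $t$ outside a countable set. Here $(U,H^*)$ is a normalized solution. Every normalized solution satisfies $\langle H^*\rangle=E(\vt;c)$.
\item The potentials for which the normalized solution is unique form a dense $G_\delta$ set. This holds both among bounded uniformly continuous functions with the supremum norm, and among bounded Lipschitz functions with the Lipschitz norm. For these potentials the convergence in {\rm (i)} holds without passing to a subsequence.
\item On an interval, there is a $C^\infty$ time-periodic $c$ with the following property. For every $\vt\ge1$ and every $t\notin\frac\pi2+\pi\mathbb Z$, the value $H(t;\vt\sqrt d,d)$ has no limit as $d\to0$.
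\end{enumerate}
\end{theorem}

Part (ii) adapts Ma\~n\'e's idea of perturbing a Lagrangian by a potential \cite{Mane}. The alternating wells in (iii) follow the idea of Liu, Tran and Yu \cite{LTY}, who showed that vanishing viscosity limits can fail to exist in a stationary problem; see also \cite{MNT}. In a stationary problem $H$ is constant and does converge. Part (iii) concerns $H$ itself.

\section{Almost periodic cases and other extensions}
The next result identifies the exact condition behind \eqref{eq:old}.

\begin{theorem}\label{thm:crit}
Assume \eqref{U}. Let $T_n\to\infty$ be such that $\hat c_{T_n}\to\hat c$ uniformly, and let $\Lim$ be the lower limit along $T_n$. The following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $\displaystyle\lim_{L\to\infty}\limsup_{n\to\infty}\fint_0^{T_n}\osc_{\Ob}\big(c_L(\cdot,t)-\hat c\big)\,dt=0$.
\item $\lambda(d,\infty)=\mu(d,\hat c)$ for some $d\in(0,\infty)$.
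\item For every $q\in C(\Ob)$, the exponent of $c+q$ satisfies $\lambda(0,\infty)=\min(\hat c+q)$.
\end{enumerate}
In that case $\lambda(d,\infty)=\mu(d,\hat c)$ for all $d\in[0,\infty)$, also when $\Lim$ is the upper limit along $T_n$.
\end{theorem}

Hypothesis (H2) gives $\osc(c_L(\cdot,t)-\hat c_T)\le C/L$ for $0\le t\le T-L$, so it implies (a). Uniformly almost periodic potentials satisfy (a). By the ergodic theorem, so do almost all realizations of a stationary ergodic potential with \eqref{U}. Smoothness alone does not suffice.

\begin{example}
Let $c=q(x)\sin\big((1+t^2)^{1/4}\big)$, with $q$ smooth and nonconstant. Then $\mathscr C=\{0\}$, so both right sides of \eqref{eq:old} vanish. On the other hand, $c_L-c\to0$ uniformly as $t\to\infty$, and $\sqrt t$ is equidistributed modulo $2\pi$. Hence $m(d,L)=\fint_0^{2\pi}\mu(d,q\sin s)\,ds$ for every $L$. By Theorem \ref{thm:main}, the true limit as $\omega\to\infty$ is this negative number. The true limit as $d\to0$ is $-\frac1\pi\osc q$.
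\end{example}

\section{Outline of contents}
Chapter \ref{ch2} collects notation and two estimates. Chapter \ref{ch3} compares $\int H$ with the action of a flow of probability densities. Chapter \ref{ch4} treats $d\to0$ with $\vt$ fixed and proves Theorem \ref{thm:rate}. Chapter \ref{ch5} treats the two frequency limits. Chapter \ref{ch6} completes the proof of Theorem \ref{thm:main} and proves Theorem \ref{thm:crit}. Chapter \ref{ch7} proves Theorem \ref{thm:HJ}.

\chapter{Preliminaries}\label{ch2}
\section{Notation and terminology}
\begin{itemize}
\item $C$ depends only on $\Omega$, $A$, $M$ and the fixed functions $\nu,\eta$ below, unless stated otherwise.
\item $|p|_A^2=p\cdot Ap$ and $\beta=\vt(1+\sqrt d)$. An integral without a domain is over $\Omega$.
\item For a probability density $\rho$, we put $F(\rho)=\int|\nabla\sqrt\rho|_A^2$ and $\Ent\rho=\int\rho\ln\rho\ge-\ln|\Omega|$. The Rayleigh formula reads $\mu(d,q)=\min_\rho\big(dF(\rho)+\int q\rho\big)$.
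\item Solutions of \eqref{eq:u} lie in $W^{2,1}_p$, locally in time, for every $p<\infty$. Integrating \eqref{eq:bundle} gives $H=\int c\varphi$, so $|H|\le M$.
\item The positive solution of \eqref{eq:u} and its logarithmic transform are
\begin{equation}\label{eq:W}
u=\varphi\exp\Big(-\frac1\omega\int_0^tH\Big),\qquad W_d=-\sqrt d\ln u,\qquad\text{so that}\quad \vt W_d=\int_0^tH-\omega\ln\varphi .
\end{equation}
\end{itemize}

\section{A Harnack estimate}
The following lemma is essentially contained in \cite[Section 3.2]{LLW}. We include the argument.

\begin{lemma}\label{lem:har}
\begin{enumerate}[{\rm (i)}]
\item Let $d\le1$, $t'-t\ge\omega$ and $\dist(x,x')\le(t'-t)/(2\vt)$. Then $W_d(x',t')\le W_d(x,t)+C(t'-t)/\vt$.
\item For all $\omega,d>0$, $\ \omega(|\ln\varphi|+|\ln\psi|)\le C\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the variables $x/\sqrt d$ and $t/\omega$, equation \eqref{eq:u} has $\omega=d=1$. For $d\le1$, the rescaled domain has boundary charts of a fixed size with uniform bounds. Flatten the boundary, reflect evenly, and apply the parabolic Harnack inequality \cite{Moser,AS}. This gives
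\[
u(x,t)\le Cu(x',t')\qquad\text{if }\dist(x,x')\le\sqrt d\ \text{ and }\ \omega\le t'-t\le2\omega .
\]
Iterating $\lfloor(t'-t)/\omega\rfloor$ times along a shortest path proves (i).

Let $d\le1$, and take $t'-t=\vt(1+2\max\dist)$. Then (i) gives $\max W_d(\cdot,t')\le\min W_d(\cdot,t)+C$. The maximum principle gives $\min W_d(\cdot,t')\ge\min W_d(\cdot,t)-M(t'-t)/\vt$. Hence $\osc\ln\varphi(\cdot,t')\le C/\sqrt d$ for every $t'$. If $d>1$, dividing \eqref{eq:u} by $d$ reduces the problem to $d=1$. Time reversal gives the same bounds for $\psi$. By the normalizations, at each time $\varphi$ takes the value $1/|\Omega|$ and $\psi$ takes the value $1$. This proves (ii).
\end{proof}

\section{Spatial averages of the potential}
Fix $\nu\in C_c^\infty(\R^N;\R^N)$ with $\nu=-2\mathbf n$ on $\partial\Omega$. Fix $0\le\eta\in C_c^\infty(\{|z|<1\})$ with $\int_{\R^N}\eta^2=1$. There is $r_0>0$ such that, for $0<r\le r_0$ and $|z|\le1$, the map $\Theta_r(x)=x+r\nu(x)+rz$ is a diffeomorphism of $\R^N$ that sends $\Ob$ into $\Omega$. We always take $r\le r_0$, and we define
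\begin{equation}\label{eq:moll}
c^r(x,t)=\int_{\R^N}c(x+r\nu(x)+rz,t)\,\eta^2(z)\,dz .
\end{equation}
Then $|c^r|\le M$ and $|\nabla c^r|\le C/r$. Under \eqref{U}, $|c^r-c|\le\sigma(Cr)$.

\begin{lemma}\label{lem:moll}
For every probability density $\rho$, $\ \big|\int(c-c^r)\rho\big|\le Cr\big(1+\sqrt{F(\rho)}\big)$.
\end{lemma}
\begin{proof}
We have $\|\nabla\rho\|_1\le C\sqrt F$. Fix $z$. Integrating along the segments $s\mapsto\Theta_s(x)$ gives $\|\rho\circ\Theta_r-\rho\|_1\le Cr\sqrt F$. Since $\det D\Theta_r=1+O(r)$, it follows that
\[
\epsilon_r:=\big\|(\rho\circ\Theta_r)\det D\Theta_r-\rho\big\|_1\le Cr(1+\sqrt F).
\]
A change of variables yields $\big|\int(c\circ\Theta_r)\rho-\int_{\Theta_r(\Omega)}c\rho\big|\le M\epsilon_r$. With $1$ in place of $c$, it yields $\int_{\Omega\setminus\Theta_r(\Omega)}\rho\le\epsilon_r$. So $\big|\int(c\circ\Theta_r-c)\rho\big|\le2M\epsilon_r$. Now average in $z$.
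\end{proof}

\chapter{Basic properties of the normalized principal Floquet bundle}\label{ch3}
\section{An action inequality}
A \textbf{flow} on $I=[a,b]$ is a pair $(\rho,v)$ with the following properties. The function $\rho$ is continuous on $\Ob\times I$, each $\rho(t)=\rho(\cdot,t)$ is a probability density, $\sqrt\rho\in H^1(\Omega\times I)$ and $v\in L^2(\Omega\times I;\R^N)$. Moreover, for almost every $t$,
\begin{equation}\label{eq:cont}
\int\rho_t\,\zeta=\int\rho v\cdot\nabla\zeta\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
We put $Q=\frac14\int\rho|v|_*^2$ and
\[
J_I(\rho,v)=\int_I\Big(dF+\vt^2Q+\int c\rho\Big)dt .
\]
The computation below is the one behind the fluid-dynamic form of the Schr\"odinger problem \cite{CGP,GLR}. For periodic eigenvalues, the density $\varphi\psi$ and test densities carried by curves appear in the Donsker--Varadhan approach of Mazari-Fouquer \cite{MF}.

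\begin{lemma}\label{lem:id}
Every flow satisfies
\begin{equation}\label{eq:id}
\Big[\vt\int W_d\,\rho+\frac\omega2\Ent\rho\Big]_a^b\le J_I(\rho,v).
\end{equation}
Let $\tilde u>0$ solve the adjoint of \eqref{eq:u} on $I$, with $\int u\tilde u=1$. Then $\rho=u\tilde u$, $v=\frac d\omega A\nabla\ln(\tilde u/u)$ is a flow for which equality holds.
\end{lemma}
\begin{proof}
Take $\zeta=\ln(\rho+\epsilon)$ in \eqref{eq:cont}, integrate in time and let $\epsilon\to0$. This shows that $\frac d{dt}\Ent\rho=\int v\cdot\nabla\rho$.

The function $\ell=\ln u$ satisfies $-\omega\ell_t=c-d\dv(A\nabla\ell)-d|\nabla\ell|_A^2$, and $\vt W_d=-\omega\ell$. Put $\xi=\nabla\sqrt\rho-\frac\omega{2d}\sqrt\rho\,A^{-1}v$. By \eqref{eq:cont} and an integration by parts,
\begin{align*}
\frac d{dt}\,\vt\int W_d\,\rho&=\int\big(c\rho+dA\nabla\ell\cdot\nabla\rho-\omega\rho v\cdot\nabla\ell-d\rho|\nabla\ell|_A^2\big)\\
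&=\int\big(c\rho+d|\xi|_A^2-d|\sqrt\rho\,\nabla\ell-\xi|_A^2\big).
\end{align*}
Since $d\int|\xi|_A^2=dF+\vt^2Q-\frac\omega2\int v\cdot\nabla\rho$, we obtain \eqref{eq:id}.

For $\rho=u\tilde u$, the two equations give $\omega\rho_t=-d\dv(\rho A\nabla\ln(\tilde u/u))$, with zero flux through the boundary. This is \eqref{eq:cont}. Moreover $\xi=\sqrt\rho\,\nabla\ell$, so equality holds.
\end{proof}

We will use the superposition principle \cite[Theorem 8.2.1]{AGS}, applied after extending $\rho$ by zero. It states that every flow admits a probability measure $\Pi$ on $H^1$ curves with two properties: $\gamma(t)$ has density $\rho(t)$ for every $t$, and $\Pi$-almost every curve satisfies $\dot\gamma=v(\gamma,t)$ almost everywhere. These curves lie in $\Ob$. For every bounded Borel function $f$ we therefore have
\begin{equation}\label{eq:sup}
\int_I\Big(\vt^2Q+\int f\rho\Big)dt=\int\cS_{\vt,f}(\gamma;a,b)\,d\Pi(\gamma).
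\end{equation}

\section{Properties for $H$}
Combining \eqref{eq:id}, \eqref{eq:W} and Lemma \ref{lem:har}(ii), we get for every flow
\begin{equation}\label{eq:up}
\int_IH\le J_I(\rho,v)+C\beta+\frac\omega2\big(\Ent\rho(a)-\Ent\rho(b)\big).
\end{equation}
Let $\rho_*=\varphi\psi$ and $v_*=\frac d\omega A\nabla\ln(\psi/\varphi)$, and let $F_*,Q_*$ be the associated quantities. This flow gives equality in \eqref{eq:id}, and $\omega|\Ent\rho_*|\le C\beta$ by Lemma \ref{lem:har}(ii). Hence $|\int_IH-J_I(\rho_*,v_*)|\le C\beta$. Since $|H|\le M$, we conclude that
\begin{equation}\label{eq:rep}
\lambda(d,\vt)=\Big\langle dF_*+\vt^2Q_*+\int c\rho_*\Big\rangle,\qquad
\limsup_{T\to\infty}\fint_0^T(dF_*+\vt^2Q_*)\le2M .
\end{equation}

The next lemma will turn single limits into joint limits. For periodic problems, its case $\kappa=1$ is due to Liu and Lou \cite{LiuLou}.

\begin{lemma}\label{lem:scale}
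With $\kappa=\max\{1,d'/d,(\vt'/\vt)^2\}$, we have $\lambda(d',\vt')\le\lambda(d,\vt)+2M(\kappa-1)$.
\end{lemma}
\begin{proof}
Use the flow $(\rho_*,v_*)$ belonging to $(d,\vt)$ in inequality \eqref{eq:up} for $(d',\vt')$. Its entropy is bounded in time, so \eqref{eq:rep} gives the claim.
\end{proof}

\chapter{Asymptotic behavior of $H$: $d\to0$ with fixed $\omega/\sqrt d$}\label{ch4}
\section{Upper bound}
Given a curve $\gamma\in H^1(I;\Ob)$, put $\gamma_r=\gamma+r\nu(\gamma)$. The \textbf{packet} along $\gamma$ is the flow
\[
\rho(y,t)=r^{-N}\eta^2\Big(\frac{y-\gamma_r(t)}r\Big),\qquad v=\dot\gamma_r(t).
\]
It is supported in $\Omega$, within distance $Cr$ of $\gamma(t)$, and its entropy is constant. We have $F\le C/r^2$, $Q\le\frac14(1+Cr)|\dot\gamma|_*^2$ and $\int c\rho=c^r(\gamma(t),t)$. Therefore
\begin{equation}\label{eq:packet}
J_I(\rho,v)\le\cS_{\vt,c^r}(\gamma;a,b)+Cr\vt^2\int_I|\dot\gamma|_*^2+\frac{Cd}{r^2}|I| .
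\end{equation}

\begin{lemma}\label{lem:dup}
$\lambda(d,\vt)\le E(\vt;c^r)+C(r+d/r^2)$.
\end{lemma}
\begin{proof}
Let $\gamma$ minimize $\cS_{\vt,c^r}(\cdot\,;0,T)$; a minimizer exists by the direct method. Comparison with a constant curve gives $\vt^2\int_0^T|\dot\gamma|_*^2\le8MT$. Insert \eqref{eq:packet} in \eqref{eq:up}, divide by $T$ and apply $\Lim$.
\end{proof}

\section{Lower bound}
\begin{lemma}\label{lem:dlow}
$\lambda(d,\vt)\ge E(\vt;c^r)-C(r+r^2/d)$. Under \eqref{U}, also $\lambda(d,\vt)\ge E(\vt;c)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:moll} and Young's inequality, $dF_*+\int(c-c^r)\rho_*\ge-C(r+r^2/d)$. Use this in \eqref{eq:rep}, and apply \eqref{eq:sup} with $f=c^r$. For the second claim, drop $dF_*$ and take $f=c$.
\end{proof}

Lemma \ref{lem:dup} gives $\limsup_{d\to0}\lambda\le\liminf_{r\to0}E(\vt;c^r)$. Lemma \ref{lem:dlow} gives $\lambda\ge\limsup_{r\to0}E(\vt;c^r)$ for every $d$. Consequently both limits exist, and
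\begin{equation}\label{eq:edge0}
\lim_{d\to0}\lambda(d,\vt)=\lim_{r\to0}E(\vt;c^r).
\end{equation}
Under \eqref{U} the right side is $E(\vt;c)$, because $c^r\to c$ uniformly.

\section{The optimal rate}
\begin{proof}[Proof of Theorem \ref{thm:rate}]
The lower bound is in Lemma \ref{lem:dlow}. To obtain the best constant, we fold the packet at the boundary instead of shifting it inward.

\medskip\noindent\textbf{Step 1.} \emph{The folded packet.} Near $\partial\Omega$ define the $C^2$ involution
\[
R\big(x+sA(x)\mathbf n(x)\big)=x-sA(x)\mathbf n(x),\qquad x\in\partial\Omega .
\]
On $\partial\Omega$, its differential fixes the tangent space and reverses $A\mathbf n$, which is orthogonal to that space for $|\cdot|_*$. So $DR$ is an isometry there. Within distance $O(r)$ of the boundary, it differs from an isometry by $O(r)$. Let $P$ be the identity on $\Ob$, and let $P=R$ just outside $\Ob$.

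In this proof $\eta\ge0$ is any function in $C_c^\infty(\R^N)$ with $\int_{\R^N}\eta^2=1$, constants may depend on $\eta$, and $r$ is small. Let $\gamma$ minimize $\cS_{\vt,c}(\cdot\,;0,T)$, and put
\[
X_t(z)=\gamma(t)+rA(\gamma(t))^{1/2}z .
\]
Let $\rho_0(t)$ be the density of the image of $\eta^2dz$ under $X_t$. On its support define $v_0$ by $v_0(X_t(z),t)=\partial_tX_t(z)$. The image of $\eta^2dz$ under $P\circ X_t$ has density $\rho=\rho_0+\rho_1$ in $\Omega$, where $\rho_1=|\det DR|\,\rho_0\circ R$. Define $v$ by
\[
\rho v=\rho_0v_0+\rho_1\,(DR\,v_0)\circ R .
\]
Differentiating $\int_{\R^N}\zeta(P(X_t(z)))\eta^2dz$ in $t$, for smooth $\zeta$, shows that $(\rho,v)$ is a flow. Its entropy is bounded independently of $t$ and $T$, since $\rho\le Cr^{-N}$.

\medskip\noindent\textbf{Step 2.} \emph{Its action.} We have $|\nabla\sqrt\rho|_A^2\le|\nabla\sqrt{\rho_0}|_A^2+|\nabla\sqrt{\rho_1}|_A^2$. On the support of the packet, $A=A(\gamma(t))+O(r)$. Change variables by $R$ in the term containing $\rho_1$, and use that $\det DR$ is $C^1$. This gives
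\[
F\le r^{-2}\int_{\R^N}|\nabla\eta|^2+\frac Cr .
\]
Next, $v_0=\dot\gamma+O(r|\dot\gamma|)$, and $v$ is a convex combination of $v_0$ and $(DR\,v_0)\circ R$. Hence $Q\le\frac14(1+Cr)|\dot\gamma|_*^2$. Finally, $P$ maps the segment from $\gamma(t)$ to $X_t(z)$ to a curve in $\Ob$ of length at most $(1+Cr)r|z|$. Hence
\[
\int c\rho\le c(\gamma(t),t)+(1+Cr)Kr^\delta\int_{\R^N}|z|^\delta\eta^2 .
\]
Choose $r=(d/K)^{1/(2+\delta)}$, so that $d/r^2=Kr^\delta=K^{2/(2+\delta)}d^{\delta/(2+\delta)}$. As in Lemma \ref{lem:dup}, inequality \eqref{eq:up} gives
\[
\lambda(d,\vt)-E(\vt;c)\le Kr^\delta\int_{\R^N}\big(|\nabla\eta|^2+|z|^\delta\eta^2\big)+C\big(r+Kr^{1+\delta}\big).
\]
The last term is $o(r^\delta)$ because $\delta<1$. The infimum of the integral over $\eta$ is $e_{N,\delta}$. This proves the upper bound.

\medskip\noindent\textbf{Step 3.} \emph{Equality.} Take $c=K\dist(x,x_0)^\delta$ with $x_0\in\Omega$. Then $E=0$ and $\lambda=\mu(d,c)$. Substitute $x=x_0+rA(x_0)^{1/2}z$ in the Rayleigh quotient and divide by $Kr^\delta$. The coefficients converge locally uniformly to those of $\int_{\R^N}(|\nabla\eta|^2+|z|^\delta\eta^2)$, and the rescaled potential is at least $|z|^\delta/C$. By Step 2, the normalized minimizers are bounded in $H^1$ and tight in $L^2$. Along a subsequence they converge to a function of unit $L^2$ norm. Lower semicontinuity gives $\liminf\mu(d,c)/(Kr^\delta)\ge e_{N,\delta}$.
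\end{proof}

\chapter{Asymptotic behavior of $H$: $\omega\to0$ and $\omega\to\infty$ with fixed $d$}\label{ch5}
\section{Upper bound}
The following estimate is a form of \cite[(7.6)]{LLW}.

\begin{lemma}\label{lem:wup}
$\lambda(d,\vt)\le m(d,L)+C\beta/L$ for every $L>0$.
\end{lemma}
\begin{proof}
Let $\phi$ be the $L^2$-normalized principal eigenfunction for the potential $c_L(\cdot,t)$. Use the stationary flow $(\phi^2,0)$ on $[t,t+L]$ in \eqref{eq:up}. This gives $\fint_t^{t+L}H\le\mu(d,c_L(\cdot,t))+C\beta/L$. The mean of the left side over $t\in[0,T]$ is $\fint_0^TH+O(L/T)$.
\end{proof}

\section{Lower bound}
\begin{lemma}\label{lem:wlow}
For every $L>0$ and $0<r\le r_0$,
\[
\lambda(d,\vt)\ge m(d,L)-\frac{CL}{r\vt}-\epsilon,\qquad\text{where }\epsilon=Cr(1+d^{-1/2}).
\]
Under \eqref{U} one may instead take $\epsilon=2\sigma(Cr)$.
\end{lemma}
\begin{proof}
Note that $(c_L)^r=(c^r)_L=:c_L^r$. By Lemma \ref{lem:moll} and \eqref{eq:rep}, or directly under \eqref{U},
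\[
\limsup_{T\to\infty}\Big(\Big|\fint_0^T\!\!\int(c-c^r)\rho_*\Big|+\Big|\fint_0^T\!\!\int(c_L-c_L^r)\rho_*\Big|\Big)\le\epsilon .
\]
For $0\le s\le L$, test \eqref{eq:cont} with $c^r(\cdot,t+s)$ and integrate over the time interval $[t,t+s]$. This gives
\[
\Big|\int c^r(x,t+s)\big(\rho_*(x,t+s)-\rho_*(x,t)\big)dx\Big|\le\frac Cr\int_t^{t+L}\sqrt{Q_*}.
\]
Average over $s\in[0,L]$ and $t\in[0,T]$. Since $\limsup_T\fint_0^T\sqrt{Q_*}\le\sqrt{2M}/\vt$ by \eqref{eq:rep}, we get
\[
\limsup_{T\to\infty}\Big|\fint_0^T\!\!\int(c^r-c_L^r)\rho_*\Big|\le\frac{CL}{r\vt}.
\]
So we may replace $c$ by $c_L$ in \eqref{eq:rep}, at a cost of $\epsilon+CL/(r\vt)$. It remains to use $dF_*+\int c_L\rho_*\ge\mu(d,c_L(\cdot,t))$.
\end{proof}

\section{The limiting values}
Fix $d>0$. Let $L\to\infty$ in Lemma \ref{lem:wup}. In Lemma \ref{lem:wlow}, let $\vt\to\infty$ and then $r\to0$. We obtain
\begin{equation}\label{eq:inf}
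\sup_\vt\lambda(d,\vt)\le\liminf_{L\to\infty}m(d,L)\le\sup_Lm(d,L)\le\liminf_{\vt\to\infty}\lambda(d,\vt).
\end{equation}
Next, let $\vt\to0$ in Lemma \ref{lem:wup}. In Lemma \ref{lem:wlow}, let $L\to0$ and then $r\to0$. We obtain
\begin{equation}\label{eq:zero}
\limsup_{\vt\to0}\lambda(d,\vt)\le\inf_Lm(d,L)\le\limsup_{L\to0}m(d,L)\le\inf_\vt\lambda(d,\vt).
\end{equation}
In each chain all terms must be equal. Hence the limits in Theorem \ref{thm:main}(ii) exist and have the stated values.

\chapter{Asymptotic behavior of $H$: joint effects of $\omega$ and $d$}\label{ch6}
\section{Continuity on the square}
\begin{proof}[Proof of Theorem \ref{thm:main}{\rm (i)--(iv)}]
By Lemma \ref{lem:scale}, $\lambda$ is continuous in the open square. It suffices to show that it has the stated limit at each boundary point concerned, since the extension by these limits is then continuous.

The same lemma shows that $\lambda$ is continuous in $d\in(0,\infty)$ uniformly with respect to $\vt$, and conversely. So the single limits in \eqref{eq:edge0}, \eqref{eq:inf} and \eqref{eq:zero} are joint limits on the three corresponding open edges. The case $\kappa=1$ of the lemma shows that $\lambda\to\inf\lambda$ as $(d,\vt)\to(0,0)$.

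The Poincar\'e inequality gives $|\int c\rho-\fint_\Omega c|\le C\|\nabla\rho\|_1\le C\sqrt F$. Hence $dF+\int c\rho\ge\fint_\Omega c-C/d$. Use this in \eqref{eq:rep}, and use the flow $(1/|\Omega|,0)$ in \eqref{eq:up}. We obtain
\[
\Big\langle\fint_\Omega c\Big\rangle-\frac Cd\le\lambda(d,\vt)\le\Big\langle\fint_\Omega c\Big\rangle\qquad\text{for all }\vt .
\]
This settles the closed edge $d=\infty$.

Now assume \eqref{U}. Test the Rayleigh formula with a packet at rest at a minimum point of $c_L(\cdot,t)$. This gives
\[
0\le m(d,L)-m(0,L)\le\inf_{0<r\le r_0}\big(\sigma(Cr)+Cd/r^2\big).
\]
The right side is independent of $L$ and tends to $0$ with $d$. Moreover, $\epsilon$ in Lemma \ref{lem:wlow} can now be taken independent of $d$. The argument for \eqref{eq:inf} therefore gives
\[
\limsup_{(d,\vt)\to(0,\infty)}\lambda\le\liminf_{L\to\infty}m(0,L)\le\sup_Lm(0,L)\le\liminf_{(d,\vt)\to(0,\infty)}\lambda .
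\]
Likewise, the argument for \eqref{eq:zero} gives $\lambda(0,0)=\lim_{L\to0}m(0,L)$.
\end{proof}

\section{The exceptional corner}
\begin{proof}[Proof of Theorem \ref{thm:main}{\rm (v)}]
Let $\Omega=(0,1)$, $A=1$ and $a_k=8^{-k^2}$. Choose $b\in C_c^\infty((1,7))$ with $b(y)=y-4$ on $[2,6]$, and put
\[
c(x,t)=\sin t\,\sum_{k\ge1}b(x/a_k).
\]
The terms have disjoint supports, so $c$ is bounded.

First let $d=\omega a_k^2$. Take a packet with an even profile, radius $a_k$ and center $a_k(4-\sin t)$. It has $\int c\rho=-\sin^2t$ and $dF+\vt^2Q\le C\omega$. By \eqref{eq:up}, $\lambda\le-\frac12+C\omega$.

Next let $d=a_ka_{k+1}$. Split the sum into $b^+$, the terms with index at most $k$, and the remainder $b^-$. Since $|(b^+)'|\le C/a_k$, an integration by parts in time and \eqref{eq:cont} give
\[
\Big|\int_0^T\sin t\int b^+\rho_*\Big|\le C+\frac C{a_k}\int_0^T\sqrt{Q_*}.
\]
The function $b^-$ vanishes outside $(0,7a_{k+1})$, and $\|\rho_*\|_\infty\le1+2\sqrt{F_*}$. Hence $|\int b^-\rho_*|\le Ca_{k+1}(1+\sqrt{F_*})$. By \eqref{eq:rep} and Young's inequality,
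\[
\lambda\ge-C\Big(a_{k+1}+\frac{a_{k+1}^2}d+\frac d{\omega^2a_k^2}\Big)\longrightarrow0\qquad\text{as }k\to\infty .
\]
So there is no limit as $d\to0$ when $C\omega<\frac12$.
\end{proof}

\section{The averaging criterion}
\begin{proof}[Proof of Theorem \ref{thm:crit}]
Write $f_{L,t}=c_L(\cdot,t)-\hat c$. By \eqref{U}, these functions all lie in one compact set $\mathcal K\subset C(\Ob)$. For each $L$,
\begin{equation}\label{eq:mean}
\fint_0^{T_n}f_{L,t}\,dt\to0\quad\text{uniformly on }\Ob .
\end{equation}
For $d\ge0$ and continuous $q,f$, we have
\[
\Big|\mu(d,\hat c+q+f)-\mu(d,\hat c+q)-\fint_\Omega f\Big|\le\osc f .
\]
Take $f=f_{L,t}$, average in $t$, and apply Theorem \ref{thm:main} to $c+q$. This shows that (a) implies (b), (c) and the last assertion.

Assume (b). Let $\phi$ be the $L^2$-normalized principal eigenfunction for $\hat c$, and define
\[
g(f)=\mu(d,\hat c)+\int f\phi^2-\mu(d,\hat c+f)\ge0 .
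\]
If $g(f)=0$, then $\phi$ is also a principal eigenfunction for $\hat c+f$. Subtracting the two equations shows that $f$ is constant. By \eqref{eq:mean}, $\limsup_n\fint_0^{T_n}g(f_{L,t})\,dt=\mu(d,\hat c)-m(d,L)$. By (b) and Theorem \ref{thm:main}(ii), this tends to $0$ as $L\to\infty$.

If instead (c) holds, take $q=-\hat c$ and $g(f)=\fint_\Omega f-\min f$. Then $g$ has the same properties, by Theorem \ref{thm:main}(iv).

In both cases $g\ge0$ is continuous and vanishes only on constants. By compactness, for every $\epsilon>0$ there is $C_\epsilon$ such that $\osc f\le\epsilon+C_\epsilon g(f)$ on $\mathcal K$. Averaging this inequality proves (a).
\end{proof}

\chapter{The Hamilton--Jacobi problem}\label{ch7}
In this chapter $c$ is bounded and uniformly continuous, and $0<\vt<\infty$. Constants may also depend on $\vt$.

\section{Entire solutions}
\begin{lemma}\label{lem:h}
For $0<\tau<1$, the function $h$ is bounded and uniformly continuous on $\{\tau\le t-s\le1/\tau\}$. The bound and the modulus depend on $c$ only through $M$ and its modulus of continuity. If $c$ is Lipschitz, then $h$ is Lipschitz on this set.
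\end{lemma}
\begin{proof}
Comparison with a shortest path bounds $h$, and also bounds $\int_s^t|\dot\gamma|_*^2$ for a minimizer $\gamma$. Suppose that the endpoints and the times are moved by at most $\epsilon\ll\tau$. Join the new endpoints to the old ones by shortest paths, each in time $\epsilon$. In between, follow $\gamma$ after an affine change of time. This changes the action by at most $C_\tau(\epsilon+\sigma_c(2\epsilon))$, where $\sigma_c$ is the modulus of $c$.
\end{proof}

Apply \eqref{eq:LO} with $t-s$ close to $1$. It follows that all entire solutions share a modulus of continuity on $\Ob\times\R$, and that $\osc W(\cdot,t)\le C$. They are Lipschitz if $c$ is. Moreover, every curve satisfies
\begin{equation}\label{eq:dom}
\vt\big[W(\gamma(\cdot),\cdot)\big]_a^b\le\cS_{\vt,c}(\gamma;a,b).
\end{equation}
By concatenating minimizers in \eqref{eq:LO}, we find for each $(x,t)$ a \textbf{calibrated curve} $\gamma:(-\infty,t]\to\Ob$. This means that $\gamma(t)=x$ and that equality holds in \eqref{eq:dom} for all $a<b\le t$. Such a curve has bounded kinetic energy on unit intervals, so it is uniformly continuous. If $W$ is Lipschitz, differentiating the equality gives $|\dot\gamma|^2\le C(1+|\dot\gamma|)$, so $\gamma$ is Lipschitz.

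\begin{lemma}\label{lem:w}
Let $W$ be an entire solution, and let $Z(t)=\{x:U(x,t)=0\}$. Then $w$ is Lipschitz. Wherever $w'(t)$ exists, $c(\cdot,t)=\vt w'(t)$ on $Z(t)$. For all $t$ outside a countable set, $c(\cdot,t)$ is constant on $Z(t)$. Finally, $\langle H^*\rangle=E(\vt;c)$.
\end{lemma}
\begin{proof}
Let $x\in Z(t)$ and $\epsilon>0$. Using the constant curve at $x$, and a calibrated curve $\gamma$ ending at $(x,t)$, we get
\[
\vt\big(w(t+\epsilon)-w(t)\big)\le\int_t^{t+\epsilon}c(x,s)\,ds,\qquad
\vt\big(w(t)-w(t-\epsilon)\big)\ge\int_{t-\epsilon}^tc(\gamma(s),s)\,ds .
\]
So $w$ is Lipschitz. Its upper right and lower left Dini derivatives satisfy
\[
\vt D^+w(t)\le\min_{Z(t)}c(\cdot,t)\le\max_{Z(t)}c(\cdot,t)\le\vt D_-w(t).
\]
This proves the claim at points of differentiability. If the middle inequality is strict, then $t$ is a strict local maximum point of $s\mapsto\vt w(s)-ps$ for some rational $p$. There are only countably many such points.

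Finally, \eqref{eq:LO} and $\osc W(\cdot,0)\le C$ show that $\int_0^TH^*=\vt(w(T)-w(0))$ differs from $\min_\gamma\cS_{\vt,c}(\gamma;0,T)$ by a bounded amount.
\end{proof}

\begin{remark}\label{rem:visc}
For Lipschitz $c$, our definition agrees with the viscosity definition. Dynamic programming along calibrated curves gives the supersolution inequality on all of $\Ob$. Suppose that $W-\zeta$ has a local maximum at $(x,t)$, and that either $x\in\Omega$ or $\mathbf n\cdot A\nabla\zeta>0$ there. The line that reaches $x$ at time $t$ with velocity $2A\nabla\zeta/\vt$ comes from inside $\Omega$. Along it, \eqref{eq:dom} gives the subsolution inequality. Conversely, a Lipschitz viscosity solution agrees after any time $s$ with the right side of \eqref{eq:LO}, by uniqueness for the Cauchy--Neumann problem \cite{Lions}. This remark is not used below.
\end{remark}

\section{Convergence along subsequences}
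\begin{proof}[Proof of Theorem \ref{thm:HJ}{\rm (i)}]
Let $u_n$ and $W_n$ be the functions in \eqref{eq:W} for $(d_n,\vt_n)$. By Lemma \ref{lem:har}(ii), the $W_n$ are locally uniformly bounded. Fix $s$, and for $t>s$ put
\[
Y_n(x,t)=\min_y\big[W_n(y,s)+h(y,s;x,t)\big].
\]
By Lemma \ref{lem:h}, the $Y_n$ are locally bounded and equicontinuous. We claim that $W_n-Y_n\to0$ locally uniformly in $\Ob\times(s,\infty)$. In the next two steps $t$ ranges over a compact subset of $(s,\infty)$, and all error terms are uniform.

\medskip\noindent\textbf{Upper bound.} Fix a small $\tau>0$. Let $\gamma$ be a minimizer for $h(y,s+\tau;x,t-\tau)$, and let $\rho$ be the packet along $\gamma$ with $r=d_n^{1/4}$. By \eqref{eq:id} and \eqref{eq:packet},
\[
\Big[\int W_n\rho\Big]_{s+\tau}^{t-\tau}\le h(y,s+\tau;x,t-\tau)+o(1).
\]
For large $n$, Lemma \ref{lem:har}(i) gives two inequalities. On the support of $\rho(s+\tau)$, we have $W_n(\cdot,s+\tau)\le W_n(y,s)+C\tau$. On the support of $\rho(t-\tau)$, we have $W_n(x,t)\le W_n(\cdot,t-\tau)+C\tau$. Therefore
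\[
W_n(x,t)\le W_n(y,s)+h(y,s+\tau;x,t-\tau)+C\tau+o(1).
\]
Let $n\to\infty$ and then $\tau\to0$. By Lemma \ref{lem:h}, $W_n\le Y_n+o(1)$.

\medskip\noindent\textbf{Lower bound.} Solve the adjoint equation on $[s,t]$ with $\tilde u(t)=1/(|\Omega|u_n(t))$. The flow $\rho=u_n\tilde u$ has $\rho(t)=1/|\Omega|$, so $\Ent\rho(t)\le\Ent\rho(s)$. The equality case of Lemma \ref{lem:id}, together with \eqref{eq:sup}, gives
\[
\fint_\Omega W_n(\cdot,t)\ge\int\Big(W_n(\gamma(s),s)+\frac1{\vt_n}\cS_{\vt_n,c}(\gamma;s,t)\Big)d\Pi\ge\fint_\Omega Y_n(\cdot,t)-o(1).
\]
Here we used that $h$ depends continuously on $\vt$, because minimizers have bounded kinetic energy. Combined with the upper bound, this shows that $\|W_n(\cdot,t)-Y_n(\cdot,t)\|_1\to0$.

Let $B=\{x'\in\Omega:\dist(x,x')\le\tau/(3\vt)\}$. Its measure is bounded below independently of $x$. By Lemma \ref{lem:har}(i),
\[
W_n(x,t)\ge\fint_BW_n(\cdot,t+\tau)-C\tau\ge\fint_BY_n(\cdot,t+\tau)-C\tau-o(1).
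\]
Let $n\to\infty$ and then $\tau\to0$. The equicontinuity of $Y_n$ proves the claim.

\medskip\noindent\textbf{Conclusion.} Apply the claim with $s=-1,-2,\dots$ and extract a diagonal subsequence. Then $W_n$ converges locally uniformly to a continuous function $W$. The claim, for arbitrary $s$, shows that $W$ satisfies \eqref{eq:LO}. Laplace's method gives
\[
\int_0^tH_n=-\omega_n\ln\int u_n(\cdot,t)\longrightarrow\vt w(t)
\]
locally uniformly. By \eqref{eq:W}, $-\sqrt{d_n}\ln\varphi_n\to U$ locally uniformly. Hence the probability densities $\varphi_n(\cdot,t)$ concentrate on $Z(t)$. Since $H_n=\int c\varphi_n$, we get $H_n(t)\to H^*(t)$ whenever $c(\cdot,t)$ is constant on $Z(t)$. Lemma \ref{lem:w} completes the proof.
\end{proof}

\section{Generic uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:HJ}{\rm (ii)}]
The normalized solution is unique exactly when the entire solution is unique up to a constant. In that case (i) gives convergence of the whole family, with a countable exceptional set that depends only on $W$.

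Let $D_k(c)$ be the supremum of $|W_1-W_2|$ over $\Ob\times[-k,k]$ and over all pairs of entire solutions with $\min W_i(\cdot,0)=0$. Suppose that $c_n\to c$ uniformly. By Lemma \ref{lem:h}, such solutions for $c_n$ are locally bounded and equicontinuous. Their limits are entire solutions for $c$. Hence $D_k$ is upper semicontinuous, and the uniqueness set $\bigcap_k\{D_k<1/k\}$ is a $G_\delta$ set in either space.

To prove density, fix $c$. Take an entire solution $W$, which exists by (i), and a calibrated curve $\gamma$ on $(-\infty,0]$. Extend $\gamma$ by a constant for $t>0$, and put
\[
c'=c+\epsilon|x-\gamma(t)|^2 .
\]
As $\epsilon\to0$, this converges to $c$ in whichever of the two spaces is considered.

Let $W'$ be an entire solution for $c'$, and let $\tilde\gamma$ be a calibrated curve for $W'$ on $(-\infty,t]$, with $t\le0$. Use \eqref{eq:dom} and the bounded spatial oscillation, first for $W'$ and then for $W$. For all $s<t$ we get
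\[
\cS_{\vt,c'}(\tilde\gamma;s,t)\le\cS_{\vt,c'}(\gamma;s,t)+C=\cS_{\vt,c}(\gamma;s,t)+C\le\cS_{\vt,c}(\tilde\gamma;s,t)+2C .
\]
Hence $\int_{-\infty}^t|\tilde\gamma-\gamma|^2<\infty$. By uniform continuity, $|\tilde\gamma(s)-\gamma(s)|\to0$ as $s\to-\infty$.

Now let $D=W_1-W_2$ be the difference of two entire solutions for $c'$. If $\tilde\gamma$ is calibrated for $W_2$ and ends at $(x,t)$, then \eqref{eq:dom} gives $D(x,t)\le D(\tilde\gamma(s),s)$. Since $D$ is uniformly continuous, this inequality and its counterpart for $W_1$ yield
\[
\limsup_{s\to-\infty}D(\gamma(s),s)\le D(x,t)\le\liminf_{s\to-\infty}D(\gamma(s),s)\qquad\text{for all }x\in\Ob,\ t\le0 .
\]
So $D$ is constant for $t\le0$. By \eqref{eq:LO} it is constant everywhere.
\end{proof}

\section{Failure of convergence}
\begin{proof}[Proof of Theorem \ref{thm:HJ}{\rm (iii)}]
Let $\Omega=(-3,3)$, $A=1$, $\Omega_+=(1,3)$ and $\Omega_-=(-3,-1)$. Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $\Omega_+$ and $\chi=0$ on $\Omega_-$. We take
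\[
c(x,t)=c_0(x)+\chi(x)\cos t .
\]
Let $\mu^\pm(d,q)$ be the principal Neumann eigenvalue on the interval $\Omega\setminus\overline{\Omega_\pm}$. Below, the upper sign refers to even $k$ and the lower sign to odd $k$.

\medskip\noindent\textbf{Step 1.} \emph{There are a smooth $c_0\ge8(\chi')^2$ with $\min c_0=0$ and a sequence $d_k\to0$ such that}
\begin{equation}\label{eq:ratio}
\mu(d_k,c_0)/\mu^\pm(d_k,c_0)\to0 .
\end{equation}
Choose decreasing sequences of closed intervals $I_k^+\subset\Omega_+$ and $I_k^-\subset\Omega_-$ with $|I_k^\pm|\ge k|I_k^\mp|>0$. Let $b_k\ge0$ be smooth on $\Ob$ and vanish exactly on $I_k^+\cup I_k^-$, with $b_1\ge8(\chi')^2$. We put $c_0=\sum_k\epsilon_kb_k$, where $\epsilon_1=1$ and the other $\epsilon_k>0$ are chosen inductively.

The $k$th partial sum $q_k$ vanishes exactly on $I_k^+\cup I_k^-$. By the Rayleigh formula and the compact embedding of $H^1$ in the continuous functions, as $d\to0$,
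\[
\mu(d,q_k)/d\to\pi^2/|I_k^\pm|^2,\qquad \mu^\pm(d,q_k)/d\to\pi^2/|I_k^\mp|^2 .
\]
So we can choose $d_k<1/k$ such that $\mu(d_k,q_k)/\mu^\pm(d_k,q_k)<2/k^2$. We then take all later coefficients so small that this ratio stays below $3/k^2$ and the series converges in $C^\infty$.

\medskip\noindent\textbf{Step 2.} \emph{A weighted energy estimate.} We use an exponential weight, as in Davies' method \cite{Davies}. Let $\vt\ge1$, $d=d_k$ and
\[
V=\vt^{-1}(\sin t\mp1)\chi(x).
\]
Then $c-\vt V_t-V_x^2\ge c_0/2$. Moreover, $V(\cdot,t)$ equals its minimum $\underline V(t)$ throughout $\Omega_\pm$. Here $\underline V=(\sin t-1)/\vt$ for even $k$, and $\underline V=0$ for odd $k$. Put
\[
n(t)=\big\|e^{V/\sqrt d}u(\cdot,t)\big\|_2,\qquad z=e^{V/\sqrt d}u/n .
\]
Multiplying \eqref{eq:u} by $e^{2V/\sqrt d}u$ and integrating by parts gives
\[
-\omega(\ln n)'=\int\big(dz_x^2+(c-\vt V_t-V_x^2)z^2\big)\ge\frac12\mu^\pm(d,c_0)\int_{\Omega\setminus\Omega_\pm}z^2\ge0 .
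\]
By uniqueness of the bundle, $\varphi$ and $H$ are $2\pi$-periodic. So the integral of the left side over a period is $2\pi\lambda$. Lemma \ref{lem:wup}, with $L\to\infty$ through multiples of $2\pi$, gives $\lambda\le\mu(d,c_0)$, and this bound tends to $0$.

Two conclusions follow on every bounded time interval. First, the oscillation of $\omega\ln n$ tends to $0$. Second, by \eqref{eq:ratio}, $\int_{\Omega_\pm}z^2\ge\frac12$ outside a set of times whose measure tends to $0$. Outside that set,
\begin{equation}\label{eq:sand}
e^{\underline V/\sqrt d}\|u\|_2\le n\le\sqrt2\,e^{\underline V/\sqrt d}\|u\|_2 .
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{Two different limits.} Apply part (i) to the even indices and to the odd indices separately. Along the resulting subsequences, $-\sqrt d\ln\|u(\cdot,t)\|_2\to w(t)$. By \eqref{eq:sand} and the first conclusion of Step 2, $w-\underline V$ is constant. In particular, $w$ is differentiable everywhere. Lemma \ref{lem:w} and the end of the proof of (i) now give $H(t)\to\vt\underline V'(t)$ for every $t$. This limit is $\cos t$ along the even subsequence and $0$ along the odd one.
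\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, Gradient Flows in Metric Spaces and in the Space of Probability Measures, 2nd ed., Birkh\"auser, Basel, 2008.
\bibitem{AS} D. G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, {\it Arch. Rational Mech. Anal.}, {\bf 25} (1967), 81--122.
\bibitem{BNR} H. Berestycki, G. Nadin and L. Rossi, Generalized principal eigenvalues for parabolic operators in bounded domains, arXiv:2502.16522.
\bibitem{CD} L.-P. Chaintron and S. Daudin, Optimal rate of convergence in the vanishing viscosity for quadratic Hamilton--Jacobi equations, arXiv:2502.09103.
\bibitem{CGP} Y. Chen, T. Georgiou and M. Pavon, On the relation between optimal transport and Schr\"odinger bridges: a stochastic control viewpoint, {\it J. Optim. Theory Appl.}, {\bf 169} (2016), 671--691.
\bibitem{Davies} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, {\it Amer. J. Math.}, {\bf 109} (1987), 319--333.
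\bibitem{GLR} I. Gentil, C. L\'eonard and L. Ripani, About the analogy between optimal transport and minimal entropy, arXiv:1510.08230.
\bibitem{Goffi} A. Goffi, Rate of convergence of the vanishing viscosity method for Hamilton--Jacobi equations with Neumann boundary conditions, arXiv:2509.01973.
\bibitem{Hess} P. Hess, Periodic-Parabolic Boundary Value Problems and Positivity, Longman, Harlow, 1991.
\bibitem{Huska} J. H\'uska, Harnack inequality and exponential separation for oblique derivative problems on Lipschitz domains, {\it J. Differential Equations}, {\bf 226} (2006), 541--557.
\bibitem{HP} J. H\'uska and P. Pol\'a\v cik, The principal Floquet bundle and exponential separation for linear parabolic equations, {\it J. Dynam. Differential Equations}, {\bf 16} (2004), 347--375.
\bibitem{HMP} V. Hutson, K. Mischaikow and P. Pol\'a\v cik, The evolution of dispersal rates in a heterogeneous time-periodic environment, {\it J. Math. Biol.}, {\bf 43} (2001), 501--533.
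\bibitem{LamLou} K.-Y. Lam and Y. Lou, The principal Floquet bundle and the dynamics of fast diffusing communities, {\it Trans. Amer. Math. Soc.}, {\bf 377} (2024), 1--29.
\bibitem{LLW} Y. Li, Y. Lou and Z.-C. Wang, Qualitative properties of the principal Floquet bundle and their applications, arXiv:2609.26385.
\bibitem{Lions} P.-L. Lions, Neumann type boundary conditions for Hamilton--Jacobi equations, {\it Duke Math. J.}, {\bf 52} (1985), 793--820.
\bibitem{Liu} S. Liu, On principal eigenvalues of linear time-periodic parabolic systems: symmetric mutation case, arXiv:2501.08630.
\bibitem{LiuLou} S. Liu and Y. Lou, Classifying the level set of principal eigenvalue for time-periodic parabolic operators and applications, {\it J. Funct. Anal.}, {\bf 282} (2022), 109338.
\bibitem{LLPZ} S. Liu, Y. Lou, R. Peng and M. Zhou, Monotonicity of the principal eigenvalue for a linear time-periodic parabolic operator, {\it Proc. Amer. Math. Soc.}, {\bf 147} (2019), 5291--5302.
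\bibitem{LTY} Z. Liu, H. V. Tran and Y. Yu, Nonexistence of vanishing-viscosity limits for mechanical Hamiltonian ergodic problems, preprint, 2026.
\bibitem{Mane} R. Ma\~n\'e, Generic properties and problems of minimizing measures of Lagrangian systems, {\it Nonlinearity}, {\bf 9} (1996), 273--310.
\bibitem{MF} I. Mazari-Fouquer, Another look at qualitative properties of eigenvalues using effective Hamiltonians, arXiv:2409.08740.
\bibitem{MS} J. Mierczy\'nski and W. Shen, Time averaging for nonautonomous/random linear parabolic equations, {\it Discrete Contin. Dyn. Syst. Ser. B}, {\bf 9} (2008), 661--699.
\bibitem{MNT} H. Mitake, P. Ni and H. V. Tran, Vanishing discount and viscosity selection problems for mechanical Hamilton--Jacobi equations, arXiv:2609.24009.
\bibitem{Moser} J. Moser, A Harnack inequality for parabolic differential equations, {\it Comm. Pure Appl. Math.}, {\bf 17} (1964), 101--134.
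\end{thebibliography}
\end{document}
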